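# The Exact Social Cost of Cheap Pseudonyms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cooperation in a community whose members can change their names for free. Friedman and Resnick (2001) showed that making newcomers "pay their dues" sustains cooperation, at a loss within a constant factor of the smallest possible. They left open whether dues are exactly optimal. We prove that they are. In their prisoner's dilemma with turnover rate $\alpha<(3-\sqrt5)/2$, the best equilibrium payoff converges to $1-\alpha/(2-\alpha)$ as the population grows and mistakes become rare. This limit obtains if and only if the expected number of mistakes per period diverges. In that case no platform can improve on it by controlling who meets whom or who learns what. We also find the optimal reputation system for additively separable games, and the first-order cost of cheap pseudonyms in nonseparable dilemmas.

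## 1 Introduction

Picture an online community in which strangers do each other favors. Everything a member does is recorded under his user name, so those who refuse to help can be refused in turn. But names are free. A member with a bad record can drop it and return the next day, looking exactly like a newcomer. How should the community treat newcomers? Must it distrust all of them? Could it welcome them most of the time, and turn harsh only when the record looks suspicious? Could a well-designed platform avoid the loss altogether?

Friedman and Resnick (2001) formalized this problem as a random-matching prisoner's dilemma with turnover and occasional mistakes. They constructed an equilibrium in which newcomers *pay their dues*: a newcomer helps his partner, while an established partner sometimes refuses to help him. When a fraction $\alpha<0.3$ of the members is replaced each period, this equilibrium loses a fraction $\alpha/(2-\alpha)$ of the gains from cooperation in a large community with rare mistakes. They also proved that every equilibrium loses an amount of order $\alpha$. To our knowledge, the gap between these two bounds has remained open.

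We close the gap by showing that no equilibrium beats dues. The comparison covers all Nash equilibria, including those that are nonstationary, asymmetric, or dependent on private histories.

The main obstacle is collective punishment. A finite community may notice that someone has changed his name, even if it cannot tell who, and react against everybody. Our second contribution is a method for bounding the effect of all such reactions. It applies to a deviation that lasts a lifetime, and it is sharp enough to identify the population size at which these reactions stop being useful.

### 1.1 Discussion of intuition

Suppose a favor costs 1 and is worth 2, and a tenth of the members are replaced each period. Full cooperation gives everyone 1 per period.

Let established members refuse newcomers with probability $q$, and let anyone who breaks the rules be treated as a newcomer in the next period. A newcomer loses $2\times0.9q$, while an established member saves $0.1q$. Good standing tomorrow is therefore worth $1.9q$. A member is still present tomorrow with probability $0.9$, so he is willing to help if $1.71q\ge1$. At the smallest such $q$, the average payoff is $1-0.09q=18/19$. The newcomer's unreturned favor works like a deposit: it buys him a standing that he forfeits if he cheats.

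Now take any equilibrium. Let $V$ be its average payoff and $p$ the probability that a newcomer is helped. Even if everyone else is always helped,
$$V\le 0.9+0.1p .$$
Next, consider a *drifter*, who never helps and takes a new name every period. If he is treated like a true newcomer, he earns $2p$ per period, so equilibrium requires
$$V\ge 2p .$$
Together these inequalities give $V\le18/19$.

The second inequality is the one that needs proof. The number $p$ describes how newcomers are treated when nobody drifts. A drifter adds one fresh name and one refusal to the record in every period, and the community may respond.

We show that he is hidden by the mistakes of others. In each period, many members lose their names by accident and then leave. Many newcomers act at random and then leave. The first group hides the drifter's extra name, and the second hides his action. His whole career therefore looks like a relay of unrelated players, each of whom appears under a name for one period.

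### 1.2 Overview of the main results

Theorem 1 bounds the payoff of every equilibrium in a finite community and shows that dues attain the bound in the limit. Theorem 2 shows that, as the population $M$ grows and the mistake probability $\varepsilon$ vanishes, dues are asymptotically optimal if and only if $\varepsilon M\to\infty$.

Theorem 3 allows any additively separable stage game and lets a platform choose the matching and the information that players receive. It gives the exact optimal value for every turnover rate up to $1/2$. One period of dues remains optimal.

Theorem 4 treats nonseparable prisoner's dilemmas, under a slightly richer mistake process, and gives the loss to first order in $\alpha$.

Section 2 sets out the model and Section 3 states the main result. Section 4 explains the proof. Section 5 studies the optimal norm further, Section 6 drops separability, and Section 7 lists what remains open. Proofs are collected in the Appendix.

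### 1.3 Related literature

The model, the dues equilibrium and its value are due to Friedman and Resnick (2001); see also the survey by Friedman, Resnick and Sami (2007). What is new in Theorem 1 is the matching upper bound. Their work builds on the theory of community enforcement of Kandori (1992).

Changing names to shed a record is often called whitewashing. Feldman et al. (2006) study penalties on newcomers in peer-to-peer systems, and our drifter is the familiar free rider who whitewashes in every period. Dellarocas (2005) designs feedback for a seller who can change identity. Zhang, Park and van der Schaar (2011) optimize whitewash-proof norms within a class of rating schemes. Gatta, Naviglio and Tarantelli (2026) study identity resets in markets for AI agents. Our question differs from theirs in ranging over all equilibria of a finite community, where one member's conduct can change how everyone else is treated.

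Related costs of starting over arise when players can change partners (Ghosh and Ray, 1996; Kranton, 1996; Fleischmann, Fragkia and Berker, 2025). Pei (2024) studies players who can erase individual entries from their records.

That noise limits one player's influence on a large group goes back to Green (1980), and was developed by Fudenberg, Levine and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2000). We use a second-moment argument in their spirit to hide the drifter's name. To hide his action, we use the "privacy blanket" idea of Balle et al. (2019). We join the two through the relay argument, under which the error grows only linearly with the length of the deviation.

## 2 Model

Time is discrete, $t=0,1,2,\dots$, and an even number $M$ of players is present in each period. After each period, $n=\alpha M$ players leave and $n$ *entrants* arrive, where $\alpha\in(0,1)$ and $n$ is an integer. Those who stay are *incumbents*. We write $\delta\equiv1-\alpha$. In period 0 everyone is an entrant.

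Matched players simultaneously choose $C$ or $D$. Action $C$ costs 1 and gives the partner $b>1$. Action $D$ costs nothing and gives nothing. Friedman and Resnick take $b=2$. Each player maximizes the expected sum of his payoffs.

Fix a mistake probability $\varepsilon\in(0,1/2)$. Each period has four stages, and all random draws are independent.

1. **Names.** Each incumbent privately chooses to keep or discard his name. With probability $\varepsilon$ he loses it regardless. Entrants and nameless incumbents receive the fresh names $(t,1),(t,2),\dots$ in uniformly random order.
2. **Matching.** The names in use are paired uniformly at random, and a public signal is drawn uniformly from $[0,1]$.
3. **Play.** Each player chooses an action, which is reversed with probability $\varepsilon$. Payoffs depend on realized actions.
4. **Exit.** A uniformly random set of $n$ players leaves.

The public record lists the names in use, the pairings, the signals and the realized actions. It does not show who holds a name or why a name has disappeared. A strategy may depend on the record, the player's own index, his private history and private randomization. We say that a player *faces* the realized action of his partner.

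### 2.1 The community's optimization problem

Let $v_t$ be the expected payoff per player in period $t$, and let $\bar v_T$ be its average over $t=1,\dots,T$. The *value* of a strategy profile is $\limsup_T\bar v_T$. The community's problem is
$$V^*(\varepsilon,M)\equiv\sup\Big\{\limsup_T\bar v_T:\ \text{the profile is a Nash equilibrium}\Big\}.$$
Every equilibrium we construct is sequential, so our results hold under either solution concept.

**Definition 1.** The *stable value* is the common value of $\limsup_{\varepsilon\to0}\limsup_{M\to\infty}V^*(\varepsilon,M)$ and $\liminf_{\varepsilon\to0}\liminf_{M\to\infty}V^*(\varepsilon,M)$, when the two agree.

Full cooperation has value $b-1$. The social cost of cheap pseudonyms is the difference between $b-1$ and the stable value.

## 3 Main Result

We begin with the norm that turns out to be optimal. A name is *senior* in period $t$ if it was in use in period $t-1$ and its realized action then was the recommended one. Every other name is *junior*.

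**Definition 2.** The *dues norm* with rate $q\in[0,1]$ recommends $C$ to everyone, with one exception: a senior matched with a junior is recommended $D$ if the public signal is below $q$. Players follow the recommendations and never discard their names.

Define
$$q^*\equiv\frac{1}{\delta(\delta b+\alpha)},\qquad V^D\equiv\frac{(b-1)\,\delta b}{\delta b+\alpha},\qquad \Delta\equiv\frac{2}{\alpha\sqrt{\delta\varepsilon M}} .$$

**Assumption 1.** $\delta(\delta b+\alpha)>1$.

Assumption 1 says that $q^*<1$, so one period of dues can deter cheating. For $b=2$ it reads $\alpha<(3-\sqrt5)/2\approx0.382$, which contains the range considered by Friedman and Resnick.

**Theorem 1.**

*(i) For all $\alpha$, $\varepsilon$ and $M$,*
$$V^*(\varepsilon,M)\le V^D+\frac{\alpha\varepsilon+b\Delta}{\delta}.$$

*(ii) Under Assumption 1, the stable value exists and equals $V^D$. It is approached by dues norms with $q\downarrow q^*$. For $b=2$ it is $1-\alpha/(2-\alpha)$.*

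The dues norm uses two statuses and one period of memory. Theorem 1 says that a large community gains nothing from longer probation, finer ranks, or rules that respond to aggregate conduct.

Some limit on turnover is needed in part (ii). A player who chooses $D$ forever gives up at most $\delta(b+\varepsilon)/\alpha$ in future payoffs, while choosing $C$ costs him an extra $1-2\varepsilon$ today. If $\delta b<\alpha$ and $\varepsilon$ is small, nobody chooses $C$, and the stable value is zero.

## 4 Solving the Community's Problem

The proof has three steps. Section 4.1 shows that a drifter is treated almost like a true entrant. Section 4.2 uses this fact to replace the equilibrium conditions by two inequalities. Section 4.3 shows that dues make both inequalities tight.

### 4.1 Hide the deviator

A player *drifts* if he chooses $D$ in every period and discards his name at every opportunity. Given a strategy profile, let $\xi_t$ be the distribution of the action faced in period $t$ by a uniformly chosen period-$t$ entrant, when nobody deviates.

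**Lemma 1 (Relay).** *Fix any strategy profile, $t\ge1$ and $k\ge0$. Suppose a uniformly chosen period-$t$ entrant deviates by drifting. Conditional on his being present in period $t+k$, the distribution of the action he then faces is within total variation distance $(k+1)\Delta$ of $\xi_{t+k}$.*

A natural approach is to compare the drifter with a player who happens to make the same moves by mistake. But $k$ periods of such mistakes can have probability as small as $\varepsilon^{2k}$, so this approach needs an exponentially large population.

We instead make the comparison afresh in each period. Suppose the drifter's surroundings are distributed like those of a randomly chosen incumbent. We show that, after one period of drifting, this is still true up to an error of $\Delta$. Because he carries no name from one period to the next, the errors simply add.

### 4.2 Reduce to two inequalities

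Let $x_t\equiv b\,\xi_t(C)$ be the expected benefit received by an entrant in period $t$, and let $\bar x_T$ be its average over $t=1,\dots,T$.

**Proposition 1.** *In every Nash equilibrium, as $T\to\infty$,*
$$\bar v_T\ge\bar x_T-\varepsilon-\frac{b\Delta}{\alpha}-o(1),\tag{1}$$
$$\bar v_T\le\delta(b-1)+\alpha\,\frac{b-1}{b}\,\bar x_T.\tag{2}$$

Inequality (1) says that drifting does not pay. Inequality (2) says that favors withheld from entrants are lost surplus. Eliminating $\bar x_T$ gives Theorem 1(i).

### 4.3 Attain the bound

We verify equilibrium for a class of norms that also serves in later sections. A *status norm* determines recommendations from the current statuses and fresh randomization, treating names of equal status symmetrically. Players obey and never discard their names.

Let $u^{\rm sen}(m)$ and $u^{\rm jun}(m)$ be the expected current payoffs of an obedient senior and junior when $m$ of the other $M-1$ names are junior. Let $\rho=1-(1-\varepsilon)^2$ be the probability that an obedient player who stays is junior next period, and let
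$$\tilde m\sim n+\mathrm{Binomial}(M-n-1,\rho).$$
Finally, let $\Gamma$ bound a player's expected current gain, given his information, when his realized action is changed from the recommended one to another. Here we can take $\Gamma=1$.

**Lemma 2.** *A status norm is a sequential equilibrium if $u^{\rm sen}(m)\ge u^{\rm jun}(m)$ for all $m$ and*
$$\delta(1-\varepsilon)\,E\big[u^{\rm sen}(\tilde m)-u^{\rm jun}(\tilde m)\big]\ge\Gamma.\tag{3}$$

Under the dues norm, the left side of (3) converges to $q/q^*$. Every rate above $q^*$ is therefore sustainable in the limit.

## 5 Properties of the Optimal Norm

### 5.1 Comparative statics in population size

The stable value lets the population grow before mistakes vanish. The next result covers every way of taking the two limits together.

**Theorem 2.** *Suppose Assumption 1 holds, $\varepsilon_k\to0$ and $M_k\to\infty$. Then $V^*(\varepsilon_k,M_k)\to V^D$ if and only if $\varepsilon_kM_k\to\infty$.*

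When $\varepsilon M$ stays bounded, a positive fraction of periods have exactly $n$ juniors. In those periods the community knows that every junior is a true entrant, and it can lower dues without rewarding a cheater. When $\varepsilon M$ diverges, neither this test nor any other is of use.

### 5.2 General optimal reputation system

We now generalize both the stage game and the institution.

A *favor game* has a finite action set $A$. Action $a$ costs $c(a)\ge0$, gives the partner $\beta(a)\ge0$, and creates surplus $s(a)\equiv\beta(a)-c(a)$. There is a null action $D$ with $\beta(D)=c(D)=0$. Let $a^*$ maximize surplus, write $\beta^*,c^*,s^*$ for its benefit, cost and surplus, and assume $c^*,s^*>0$. A mistake occurs with probability $|A|\varepsilon<1$ and replaces the chosen action by a uniform draw from $A$. Accordingly, $\rho=1-(1-\varepsilon)(1-(|A|-1)\varepsilon)$.

A *reputation system* observes the names in use and their realized actions. In each period it pairs the names and sends private messages to them, before and after play. It may use any randomized rule that depends on its own history. Players learn about others only through these messages. A status norm may now use current statuses to determine the matching as well. The model of Section 2 is the case of two actions, uniform matching and full disclosure.

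Let
$$S(x)\equiv\max\{E_\mu s:\ \mu\text{ is a lottery on }A,\ E_\mu\beta\le x\}$$
be the largest surplus compatible with giving the recipient at most $x\ge0$. The function $S$ is concave and nondecreasing, with $0\le S(x)\le x$. It is therefore 1-Lipschitz, and the equation
$$V^D=\delta s^*+\alpha S(V^D)\tag{4}$$
has a unique solution, which lies in $(0,s^*]$. In the prisoner's dilemma, $S(x)=(b-1)x/b$ on $[0,b]$, and (4) gives the earlier $V^D$.

**Theorem 3.** *Fix a favor game, and let $\bar\beta\equiv\max_a\beta(a)$ and $\bar c\equiv\sum_ac(a)$.*

*(i) Under every reputation system, every Nash equilibrium has value at most $V^D+(\alpha\varepsilon\bar c+\bar\beta\Delta)/\delta$.*

*(ii) If $\alpha\le1/2$, the stable value, optimized over reputation systems, equals $V^D$. It is approached by status norms that match juniors with seniors.*

*(iii) Under uniform matching and full disclosure, status norms attain a limit value of $V^D-O(\alpha^2)$ as $\alpha\to0$.*

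Under the optimal norm, an entrant performs the efficient favor and receives a gross benefit equal to the community's average net payoff. From his second period on, he receives the efficient favor. In the prisoner's dilemma under Assumption 1, control over matching and information adds nothing.

### 5.3 Discussion of who bears the cost

One might hope to spread the burden of dues over a member's life. In the model of Section 2 this cannot be done without lowering welfare.

**Corollary 1.** *Take equilibria with $\varepsilon\to0$, $\varepsilon M\to\infty$ and values converging to $V^D$. Measure long-run frequencies along horizons that attain each value. Then the frequency with which incumbents are helped converges to $1$, and the frequency with which entrants are helped converges to $V^D/b$.*

Every optimal norm is thus fully backloaded: all withheld help falls in the recipient's first period.

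## 6 Extension: Nonseparable Payoffs

Consider now the general prisoner's dilemma, with row payoffs

| | $C$ | $D$ |
|---|---|---|
| $C$ | $1$ | $-l$ |
| $D$ | $1+g$ | $0$ |

where $g,l>0$ and $|g-l|<1$. The last condition says that one-sided cooperation yields a total payoff between those of mutual defection and mutual cooperation. It loses $\kappa\equiv1+l-g$ relative to mutual cooperation.

Matching is uniform, and the reputation system may send any messages. We make one change to the mistake process: a decision to discard a name also fails with probability $\varepsilon$, just as a decision to keep it does.

**Theorem 4.** *In this model, with $V^*$ optimized over message rules, both limits in Definition 1 equal*
$$1-\alpha\,\frac{g\,(1+l-g)}{1+\min\{g,l\}}+O(\alpha^{3/2})\qquad\text{as }\alpha\to0.$$
*Dues norms attain this value when the dues lottery is shown only to the senior.*

The minimum reflects two different deviations. If $l\ge g$, the binding one is to cheat on arrival. If $l<g$, it is to conform for a while, cheat once trusted, and start again. Bounding the second deviation requires the deviator to imitate an entrant for the rest of his life, which is where we use the additional mistake.

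## 7 Conclusion

In a large community with free names and occasional mistakes, one period of dues is exactly optimal. Its value is determined by the requirement that a member not prefer to arrive anew every day.

Two questions remain. In the original game with $b=2$, we do not determine the stable value for turnover rates between $(3-\sqrt5)/2$ and $2/3$, although our upper bound holds there. For nonseparable dilemmas, we determine the loss only to first order in $\alpha$.

## Appendix A. Proof of Results

### A.1 Notation for the proofs

We prove Lemmas 1 and 2 and Proposition 1 in the setting of Section 5.2, which contains that of Section 2. Distances between distributions are in total variation. We use two elementary facts.

**Fact 1.** Let $F_1,\dots,F_r$ have equal positive probabilities and pairwise nonpositive covariances under $P$, and let $Z=\sum_j\mathbf 1_{F_j}$. Then the average of the measures $P(\cdot\mid F_j)$ is within $1/(2\sqrt{EZ})$ of $P$.

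Indeed, the average has density $Z/EZ$, and $\operatorname{Var}Z\le EZ$.

**Fact 2.** If $H\sim\mathrm{Binomial}(G,p)$ with $G$ fixed, then $E\frac1{H+1}\le\frac1{p(G+1)}$. If $G$ counts the marked items in a uniform sample of $n$ out of $N$ items, $K$ of which are marked, then $E\frac1{G+1}\le\frac{N+1}{(K+1)(n+1)}$.

Both bounds follow by substituting $\binom Kh/(h+1)=\binom{K+1}{h+1}/(K+1)$ into the sum defining the expectation, with $K=G$ for the first.

### A.2 Proof of Lemma 1

Define the *environment* of an incumbent at the start of period $t$ as the history of the reputation system through period $t-1$, together with the indices and private histories of the other $M-n-1$ incumbents.

A drifter makes no use of his own history, and his old name disappears just as if he had left. His environment therefore determines the distribution of the action he faces in period $t$. Conditional on his staying, it also determines the distribution of his next environment. Call this transition kernel $\Phi_t$.

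Let $Q_{t+1}$ be the distribution of the environment of a uniformly chosen incumbent at the start of period $t+1$, when nobody deviates. It can be generated as follows. Run the profile through the play stage of period $t$, draw an independent uniform set $R$ of $n+1$ players, and delete them. Let $P$ denote this experiment.

Steps 1 and 2 establish two claims.

- **(a)** $Q_t\Phi_t$ is within $\Delta$ of $Q_{t+1}$.
- **(b)** If a uniformly chosen period-$t$ entrant chooses $D$ and stays, the distribution of his next environment is within $\Delta$ of $Q_{t+1}$.

In both steps we condition on the full history before period $t$.

*Step 1: hiding the name.* For (a), let $j$ range over the incumbents, and let $F_j$ be the event that $j\in R$ and $j$ accidentally loses his name in period $t$. For (b), let $j$ range over the entrants, and let $F_j$ be the event that $j\in R$.

In each case the events have equal probabilities. Their covariances are nonpositive, because $R$ is sampled without replacement and name losses are independent. The expected number that occur is at least $\alpha\delta\varepsilon M$ in (a) and $\alpha^2M$ in (b). Both exceed $\alpha^2\delta\varepsilon M$.

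Let $P'$ be the experiment that draws $j$ uniformly and then follows $P(\cdot\mid F_j)$. By Fact 1, the distributions of the environment under $P$ and $P'$ are within $\Delta/4$.

*Step 2: hiding the action.* Let $P''$ be the same as $P'$, except that $j$ chooses $D$. Under $P''$, player $j$ has a fresh name, chooses $D$, and is deleted along with a uniform set of $n$ other players. Thus $P''$ generates exactly the distribution described in (a) or (b).

Let the *cover* be the set of entrants in $R\setminus\{j\}$ whose action is replaced by a uniform draw, and let $H$ be its size. Condition on the following variables:

- $j$, $R$ and the cover;
- the naming decisions and name losses of all players other than $j$;
- the names, choices and realized actions of all players other than $j$ and the cover;
- the matching and the messages sent to each name before play.

These variables have the same joint distribution under $P'$ and $P''$. Given them, the remaining $H+1$ fresh names are assigned uniformly among $j$ and the cover, since neither the system nor any other player observes that assignment.

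Let $p_\nu$ be the distribution of $j$'s realized action if he holds name $\nu$. Relative to independent uniform actions, the vector $(a_\nu)$ of actions under the remaining names has density
$$\frac1{H+1}\sum_\nu|A|\,p_\nu(a_\nu).$$
Under the uniform distribution, the summands are independent, with mean 1 and variance at most $|A|$. The vector is therefore within $\frac12\sqrt{|A|/(H+1)}$ of uniform, under both $P'$ and $P''$.

The private histories of $j$ and the cover are deleted. Hence the next environment is generated from the conditioned variables and this vector by the same rule in both experiments. By the triangle and Jensen inequalities, its two distributions are within $\sqrt{|A|\,E[1/(H+1)]}$.

Let $G$ be the number of entrants in $R\setminus\{j\}$. Given $G$, we have $H\sim\mathrm{Binomial}(G,|A|\varepsilon)$. Fact 2, with $N=M-1$ and $K\in\{n-1,n\}$, gives
$$E\frac1{H+1}\le\frac1{|A|\varepsilon}\cdot\frac M{n^2}=\frac1{|A|\varepsilon\alpha^2M}.$$
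The distance is thus at most $\Delta/2$. Together with Step 1, this proves (a) and (b).

*Step 3: comparison with an entrant.* We claim that a drifter whose environment has distribution $Q_t$ faces an action whose distribution is within $\Delta$ of $\xi_t$.

Let $N_j$ be the event that incumbent $j$ accidentally loses his name in period $t$. Actions are simultaneous. The distribution in question is therefore that of the action faced by $j$ given $N_j$, when nobody deviates, averaged over $j$.

Fix an entrant $i$. Given $N_j$, exchanging the fresh names of $i$ and $j$ preserves the distribution of the assignment. It does not affect the matching of names or the actions of the other players. Unless $i$ and $j$ are partners, it exchanges the actions they face. Averaged over $i$, the probability that they are partners is at most $1/n$. We may thus replace $j$ by a uniformly chosen entrant, at a cost of $1/n$.

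By Fact 1, removing the conditioning on $N_j$ costs at most $1/(2\sqrt{\delta\varepsilon M})$. The two costs sum to at most $\Delta$.

*Step 4: the relay.* For $k=0$, the drifter faces exactly $\xi_t$. For $k\ge1$, apply (b) once and (a) $k-1$ times. Kernels do not increase total variation distance, and later exits are independent of earlier play. Conditional on his presence, the drifter's environment in period $t+k$ therefore has a distribution within $k\Delta$ of $Q_{t+k}$. Step 3 completes the proof. ∎

### A.3 Proof of Proposition 1

In a favor game, let $x_t\equiv E_{\xi_t}\beta$. Let $W_t$ be the average expected lifetime payoff of period-$t$ entrants. A drifter's expected cost is $\varepsilon\bar c$ per period. Averaging the equilibrium condition over entrants and applying Lemma 1 gives
$$\alpha W_t\ge\alpha\sum_{k\ge0}\delta^k\big[x_{t+k}-(k+1)\bar\beta\Delta-\varepsilon\bar c\big]=\alpha\sum_{k\ge0}\delta^kx_{t+k}-\frac{\bar\beta\Delta}\alpha-\varepsilon\bar c .$$

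The sums $\sum_{t=1}^TnW_t$ and $\sum_{t=1}^TMv_t$ count the same payoffs, except for those of period-0 entrants and those earned after period $T$. Each exception totals $O(M/\alpha)$. The average of $\alpha W_t$ is therefore $\bar v_T+o(1)$. Likewise, the average of $\alpha\sum_k\delta^kx_{t+k}$ is $\bar x_T+o(1)$. Hence
$$\bar v_T\ge\bar x_T-e-o(1),\qquad e\equiv\varepsilon\bar c+\bar\beta\Delta/\alpha.\tag{5}$$

Each action is faced by exactly one player, so the total payoff in a period is the total surplus of the actions faced. Thus $v_t\le\delta s^*+\alpha S(x_t)$. By concavity of $S$,
$$\bar v_T\le\delta s^*+\alpha S(\bar x_T).\tag{6}$$
In the prisoner's dilemma, (5) and (6) are (1) and (2). ∎

### A.4 Proof of Lemma 2

Payoffs are bounded and survival is geometric, so it suffices to check one-shot deviations.

After any history, each obedient player who stays is junior next period with probability $\rho$. This holds independently across players, whatever their current statuses and recommendations. A player's current status therefore affects only his current payoff.

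At the naming stage, discarding changes that payoff by $u^{\rm jun}(m)-u^{\rm sen}(m)\le0$ if he would otherwise have been senior. Otherwise it changes nothing.

At the play stage, choosing another action moves probability $1-|A|\varepsilon$ from the recommended action to that action. Per unit of probability moved, he gains at most $\Gamma$ now. With probability $\delta(1-\varepsilon)$ he stays and keeps his name, and is then junior instead of senior. In that event the number of other juniors is distributed as $\tilde m$. By (3), the deviation is unprofitable. ∎

This argument does not use separability, and it is unchanged if discarding can fail. It therefore applies in Section 6 as well.

### A.5 Proof of Theorem 3

*(i)* Let an equilibrium have value $V>V^D$. By (5), (6) and the monotonicity and continuity of $S$, we have $V\le\delta s^*+\alpha S(V+e)$. Subtracting (4) and using the Lipschitz property gives
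$$V-V^D\le\alpha(V-V^D+e).$$
Thus $V\le V^D+\alpha e/\delta$.

*(ii)* For $x\in[0,\beta^*]$, some lottery $\mu_x$ attaining $S(x)$ has expected benefit exactly $x$ and uses only actions with $\beta\le\beta^*$ and $c\le c^*$. To obtain it, start from any optimal lottery and make three changes, none of which lowers surplus:

1. Replace each action with $\beta>\beta^*$ by $a^*$.
2. Replace each remaining action with $c>c^*$ by the lottery over $a^*$ and $D$ that has the same benefit.
3. Mix with $a^*$ until the expected benefit is $x$.

The expected cost of $\mu_x$ is $x-S(x)$.

Fix $x\in[0,V^D)$. Match as many juniors with seniors as possible, uniformly among such matchings. Recommend a draw from $\mu_x$ to a senior matched with a junior, and $a^*$ to everyone else. Then $u^{\rm sen}\ge u^{\rm jun}$, and we can take $\Gamma=c^*$.

As $\varepsilon\to0$ and $M\to\infty$, $\tilde m/M\to\alpha$ in probability. Since $\alpha\le1/2$, a junior meets a senior with probability tending to 1, and a senior meets a junior with probability tending to $\alpha/\delta$. The left side of (3) converges to
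$$\delta(\beta^*-x)+\alpha\big(c^*-x+S(x)\big)=c^*+\big[\delta s^*+\alpha S(x)-x\big].$$
The bracket is strictly decreasing in $x$ and vanishes at $V^D$, so it is positive. By Lemma 2, the norm is eventually an equilibrium. Its value converges to $\delta s^*+\alpha S(x)$, which tends to $V^D$ as $x\uparrow V^D$. Part (i) gives the reverse inequality.

*(iii)* Use the same recommendations with uniform matching. The limit of the left side of (3) is at least $\delta^2(\beta^*-x)$. For small $\alpha$, take $x=\beta^*-c^*/\delta^3\ge0$, so that this limit exceeds $c^*$. The limit value is
$$s^*-\alpha\delta\big(s^*-S(x)\big)\ge\delta s^*+\alpha S(x).$$
Since $x\ge s^*-O(\alpha)\ge V^D-O(\alpha)$, the right side is at least $V^D-O(\alpha^2)$. ∎

### A.6 Proof of Theorem 1 and Corollary 1

Part (i) is Theorem 3(i) with $\bar c=1$ and $\bar\beta=b$.

For part (ii), let $u_0\equiv(1-\varepsilon)(b-1)$. Under the dues norm,
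$$u^{\rm sen}(m)=u_0+(1-2\varepsilon)\,q\,\frac m{M-1},\qquad u^{\rm jun}(m)=u_0-(1-2\varepsilon)\,bq\Big(1-\frac m{M-1}\Big).\tag{7}$$
Let $\varepsilon\to0$ and $M\to\infty$ in any manner. The left side of (3) converges to $\delta q(\alpha+\delta b)=q/q^*$. By Lemma 2, each $q\in(q^*,1]$ eventually gives an equilibrium.

The number of junior–senior pairs per player converges to $\alpha\delta$, so the value converges to $(b-1)(1-\alpha\delta q)$. At $q=q^*$ this expression equals $V^D$. Together with part (i), this proves part (ii).

For the corollary, take for each equilibrium a limit point $(h,p)$ of the frequencies with which incumbents and entrants are helped. Its value is $V=(b-1)(\delta h+\alpha p)$. We have $h\le1$, and (5) gives $p\le(V+e)/b$, where $e\to0$. Since
$$V\to V^D=(b-1)(\delta+\alpha V^D/b),$$
both bounds must be tight in the limit. ∎

### A.7 Proof of Theorem 2

If $\varepsilon_kM_k\to\infty$, then $\Delta\to0$. Convergence follows from Theorem 1(i) and the construction in A.6.

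Otherwise, pass to a subsequence on which $\varepsilon_kM_k\to\lambda<\infty$. Then
$$\Pr(\tilde m=n)=(1-\varepsilon)^{2(M-n-1)}\to\pi\equiv\exp(-2\delta\lambda)>0 .$$
Choose $\zeta>0$ small enough that $q_1\equiv q^*+\zeta$ and $q_0\equiv q_1-2\zeta/\pi$ lie in $[0,1]$. Consider the status norm with dues rate $q_0$ when there are exactly $n$ juniors, and $q_1$ otherwise. Its average rate converges to $\pi q_0+(1-\pi)q_1=q^*-\zeta$.

Formula (7) holds with the applicable rates, so $u^{\rm sen}\ge u_0\ge u^{\rm jun}$. An incumbent who is junior raises the number of juniors above $n$, so he always faces the rate $q_1$. The left side of (3) therefore converges to
$$\delta\big[\alpha(q^*-\zeta)+\delta b(q^*+\zeta)\big]=1+\delta\zeta(\delta b-\alpha).$$
This exceeds 1, because Assumption 1 gives $\delta b+\alpha>1/\delta>2\alpha$. The norm is eventually an equilibrium, and its value converges to $V^D+(b-1)\alpha\delta\zeta>V^D$. ∎

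### A.8 Proof of Theorem 4

*Step 1: construction.* Use the dues norm with public statuses, drawing a separate lottery for each pair and showing it only to the senior. Then $u^{\rm sen}\ge u^{\rm jun}$. A player recommended $C$ believes that his partner is recommended $D$ with probability $0$ or $q$. We can thus take
$$\Gamma=g+q\max\{l-g,0\}+O(\varepsilon).$$
The left side of (3) converges to $\delta q[\alpha g+\delta(1+l)]$. For small $\alpha$, condition (3) therefore holds strictly in the limit for some
$$q=\frac g{1+\min\{g,l\}}+O(\alpha),$$
and $q<1$ because $g<1+l$. The limit value is $1-\alpha\delta\kappa q$, as required.

*Step 2: a player can start again.* Fix an equilibrium, a period $t\ge1$, an age $k\ge0$ and a horizon $N$. Let $\tau=t+k+1$, and fix a period-$\tau$ entrant $J$.

Consider the following deviation by a period-$t$ entrant $i$. He conforms until the play stage of period $t+k$, chooses $D$, and then tries to discard his name. If he succeeds, he follows $J$'s strategy as though he had entered in period $\tau$. Otherwise he chooses $D$ forever.

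Let $F_i$ be the event that $i$ is present with a fresh name in period $\tau$. Under the deviation it has probability $p=\delta^{k+1}(1-\varepsilon)$. Let $U_i$ and $U_J$ be total payoffs in periods $\tau,\dots,\tau+N-1$, and let $E^i$ denote expectation under the deviation. On $F_i$, the two players hold exchangeable fresh names and use the same strategy. Hence
$$E^i[\mathbf 1_{F_i}U_i]=E^i[\mathbf 1_{F_i}U_J].$$

A player affects others only through whether he actually keeps his name and which action is realized. We may therefore represent each strategy by the conditional probabilities of these outcomes, given the player's past outcomes, names and messages. All these probabilities lie in $[\varepsilon,1-\varepsilon]$.

Through period $\tau+N-1$, the deviation thus has a likelihood ratio $L_i\le\varepsilon^{-2(k+1+N)}$ relative to equilibrium play. For $i\ne i'$, the product $L_iL_{i'}$ is the likelihood ratio when both deviate. Their survivals are negatively correlated, so $E[L_iL_{i'}\mathbf 1_{F_i}\mathbf 1_{F_{i'}}]\le p^2$. It follows that
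$$Z\equiv\frac1{np}\sum_iL_i\mathbf 1_{F_i}$$
has mean 1 and variance at most $\varepsilon^{-2(k+1+N)}/(np)$. Consequently,
$$\frac1n\sum_iE^i[\mathbf 1_{F_i}U_i]=pE[ZU_J]=pE[U_J]+o(1)\qquad\text{as }M\to\infty.$$

Now average over $J$, and let $M\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. The deviator's average expected payoff from period $\tau$ on is $\delta^{k+1}W_\tau+o(1)$, uniformly over $t$, message rules and equilibria.

*Step 3: the incentive constraints.* Let $y_t^a$ be the probability that a uniformly chosen period-$t$ entrant faces $D$ at age $a$, given that he is present. His expected payoff at that age is at least $1-(1+l)y^a_t$. Step 2 and the equilibrium condition give
$$W_t-\delta^{k+1}W_{t+k+1}\ge\sum_{a<k}\delta^a\big[1-(1+l)y_t^a\big]+\delta^k(1+g)(1-y_t^k)-o(1).$$

Average over $t$ as in A.3. Pass to subsequences of horizons, populations and mistake probabilities on which the values converge to the upper limit $V$ in Definition 1, and the average of each $y^a_t$ converges to some $y^a$. The left side becomes $V\sum_{a\le k}\delta^a$. Since $V\le1$, we obtain
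$$(1+l)\sum_{a<k}\delta^ay^a+(1+g)\delta^ky^k\ge\delta^kg\qquad\text{for all }k\ge0.\tag{8}$$

*Step 4: the loss.* Suppose first that $l>g$. Taking $k=0$ in (8) gives $y^0\ge g/(1+g)$. Every pair containing a $D$ loses at least $\kappa$, since $\kappa<2$. In the limit, the number of pairs per player in which an entrant faces $D$ from an incumbent is at least $\alpha(y^0-\alpha)$. Hence
$$1-V\ge\frac{\alpha\kappa g}{1+g}-\kappa\alpha^2 .$$

Suppose next that $l\le g$, so that $\kappa\le1$. A pair then loses at least $\kappa$ for each $D$ it contains. Let $r=\lceil\alpha^{-1/2}\rceil$ and $Y=\sum_{a<r}\delta^ay^a$. A fraction $\alpha\delta^a$ of players has age $a$, so $1-V\ge\alpha\kappa Y$.

Some $k<r$ satisfies $\delta^ky^k\le Y/r$. For this $k$, (8) gives
$$\Big(1+l+\frac{1+g}r\Big)Y\ge\delta^rg .$$
Therefore $Y\ge g/(1+l)-O(\sqrt\alpha)$, and $1-V\ge\alpha\kappa g/(1+l)-O(\alpha^{3/2})$. ∎
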